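\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\yes}{\mathsf{YES}}
\newcommand{\no}{\mathsf{NO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title{Local Computation Algorithms for Packing and Covering:\\ Nearly Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how many probes a \emph{local computation algorithm} (LCA) needs to solve a packing or covering linear program within a factor $1\pm\eps$. For a $0/1$ matrix, let $\Delta$ bound the row sums and $k$ the column sums. Fractional matching in graphs is the case $k=2$, whose complexity was recently shown to be $\Delta^{\Theta(1/\eps)}$.

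We give an LCA for both programs that makes $k^{O(\log\Delta/\eps)}$ probes. This is $\Delta^{O(1/\eps)}$ for every constant $k$, which is optimal. A similar bound holds for arbitrary nonnegative coefficients.

We also prove that $k^{\Omega(\log\Delta/(\eps\log\log\Delta))}$ probes are necessary when $\log^3\Delta\le k\le\Delta$ and $\eps\ge1/\log\Delta$ is small, even to estimate the optimal value. In this range the exponent is therefore the product of $\log\Delta$, $\log k$ and $1/\eps$, up to a factor $\log\log\Delta$.
\end{abstract}

\section{Introduction}

A local computation algorithm \cite{RTVX,ARVX} gives access to a solution of a large problem one coordinate at a time, reading little of the input for each coordinate. For approximate bipartite matching, its cost is now known. Behnezhad, Roghani, and Rubinstein \cite{BRR23} proved a lower bound of $\Delta^{\Omega(1/\eps)}$, and Cohen and Roghani \cite{CR} recently matched it. Fractional matching is the packing program in which every variable occurs in two constraints. This paper treats packing and covering programs in general.

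\paragraph{The LCA Model:} The input is a nonnegative matrix $A=(a_{ve})$ with rows $v\in V$, columns $e\in E$, and no zero column. It defines the dual programs
\[
\max\Big\{\sum_e x_e: Ax\le\mathbf 1,\ x\ge0\Big\}
\quad\text{and}\quad
\min\Big\{\sum_v y_v: A^{\top}y\ge\mathbf 1,\ y\ge0\Big\},
\]
whose common value is $\OPT$. Other positive objectives and right-hand sides reduce to this form by scaling rows and columns. A $0/1$ matrix gives fractional hypergraph matching, and fractional set cover with rows as sets and columns as elements.

A \emph{probe} names a row or column and an index $i$. It returns the position and value of the $i$-th nonzero entry, if there is one. An LCA is asked for one coordinate $x_e$ or $y_v$. Its answer may depend only on the question, the input, and a shared random tape. Its complexity is the worst-case number of probes per question.

Let $m_v$ be the least nonzero entry of row $v$. For $\Delta,k\ge2$, call $A$ \emph{$(\Delta,k)$-balanced} if
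\[
\sum_{f}a_{vf}\le\Delta m_v\quad\text{and}\quad\sum_u a_{ue}\le k\,m_v\qquad\text{whenever }a_{ve}>0 .
\]
For a $0/1$ matrix, this says that row sums are at most $\Delta$ and column sums at most $k$.

\paragraph{Known Algorithms:} Simulating the distributed algorithm of Kuhn, Moscibroda, and Wattenhofer \cite{KMW06} as in \cite{PR} takes $(\Delta k)^{O(\log\Delta\log k/\eps^4)}$ probes. Better bounds are known in two cases. For matching in graphs, the exponent $O(1/\eps^2)$ of \cite{YYI,LRY} was lowered to $O(1/\eps)$ in \cite{CR}, for fractional matchings in all graphs and integral ones in bipartite graphs. For set cover, Mitrovi\'c, Ramachandran, Rubinfeld, and Singhal \cite{MRRS}, improving on \cite{GMRV}, use $k^{O(\log\Delta)}$ probes for an $O(\log\Delta)$-approximation.

\paragraph{Known Lower Bounds:} For $\eps\le0.01$ and $\log^4n\le\Delta\le n^\eps$, estimating the maximum matching size of an $n$-vertex bipartite graph within $\eps n$ takes $\Delta^{\Omega(1/\eps)}$ adjacency list queries \cite[Theorem 2]{BRR23}. We know of no published bound that improves on this for larger $k$. In particular, it leaves room for an LCA with $\poly(\Delta,k)$ probes for each fixed $\eps$.

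\paragraph{Our Contribution:} We prove an upper bound for all $k$ and a nearly matching lower bound.

\begin{theorem}\label{thm:upper}
Let $0<\eps,\delta\le1/2$. There is an LCA for $(\Delta,k)$-balanced matrices that makes $k^{O(\log\Delta/\eps)}\log(1/\delta)$ probes per question. It gives access to a packing $x$ and a cover $y$ that are always feasible. With probability at least $1-\delta$, they satisfy $\sum_ex_e\ge(1-\eps)\OPT$ and $\sum_vy_v\le(1+\eps)\OPT$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ with the following property. Let $1/\log\Delta\le\eps\le\eps_0$ and $\log^3\Delta\le k\le\Delta$. Suppose an algorithm makes at most $q$ probes on every $(\Delta,k)$-balanced $0/1$ matrix, whatever its size, and outputs a number in $(1\pm\eps)\OPT$ with probability at least $0.6$. Then
\[
q\ \ge\ k^{\Omega\left(\frac{\log\Delta}{\eps\log\log\Delta}\right)} .
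\]
The same bound holds for an LCA that, with probability at least $2/3$, gives access to a feasible $(1\pm\eps)$-approximate solution of either program.
\end{theorem}

\paragraph{Implications for Estimation, Set Cover, and Weighted Programs:}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For a $(\Delta,k)$-balanced $0/1$ matrix, $k^{O(\log\Delta/\eps)}$ probes suffice to estimate $\OPT$ within a factor $1\pm\eps$, or within $\pm\eps|V|$, with probability $2/3$.
\item[(b)] Set cover with sets of size at most $\Delta$ and frequency at most $k$ has an LCA with $k^{O(\log\Delta/\eps)}$ probes and expected approximation ratio $1+(1+\eps)\ln\Delta$.
\item[(c)] Let $A\ge0$ have arbitrary entries, with at most $\Delta$ nonzeros per row and $k$ per column. Then the guarantees of Theorem~\ref{thm:upper} hold with $\exp(O(\log^2(k\Delta/\eps)/\eps))\log(1/\delta)$ probes.
\end{enumerate}
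\end{corollary}

On graphs, the additive estimator in (a) needs only adjacency lists. So, in the range of \cite{BRR23}, the complexity for hypergraphs of rank at most $k$ is $\Delta^{\Theta(1/\eps)}$ for every constant $k\ge2$.

\paragraph{What Remains Open:} The two exponents differ by a factor $\log\log\Delta$, and Theorem~\ref{thm:lower} does not cover $k<\log^3\Delta$. It also says nothing about $O(\log\Delta)$-approximations. We make no progress on integral matching in non-bipartite graphs, or on how the exponent depends on $\eps$ in dense graphs \cite{BKS,BRR24}.

\paragraph{Paper Organization:} Section~\ref{sec:overview} outlines both proofs and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:dyn} and~\ref{sec:sample} prove the upper bounds. Sections~\ref{sec:input} and~\ref{sec:game} prove the lower bound.

\section{A High-Level Overview of the Two Bounds}\label{sec:overview}

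\subsection{The Algorithm}

\paragraph{Step 1 --- Prices in Continuous Time:} Let each $x_e$ grow at relative rate one minus the total price of its rows. Let each price grow at a relative rate proportional to the overload of its row. This is a predator--prey system, and the standard analysis \cite{HS,KM} shows that time averages are $\eps$-optimal after time about $(\log\Delta)/\eps$. However, the price of an idle row decays, so it responds late when the row fills up. Loads can then be large, which makes simulation expensive.

\paragraph{Step 2 --- A Barrier That Cancels:} We give each row a second price, which stays above $1/(3k)$ and moves at speed $\Theta(\log k)$. It reacts in constant time, so all loads stay below a constant. By itself, such a barrier would shift the optimum by a constant factor. We add a slack variable that drives the barrier to the value $1/k$, and we subtract $1/k$ from the price. This removes the shift.

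\paragraph{Step 3 --- Sampling the Trajectory:} We never integrate the equations. We write each coordinate in terms of the success probability of a recursive experiment. Exact sampling of an optimization method through Bernoulli factories is the idea of Cohen and Roghani \cite{CR}, who apply it to a discrete method for graph matching. Branching representations of differential equations go back to McKean \cite{McK}, and stopping a recursion at its earliest decisive event is familiar from \cite{NO,YYI}. The new difficulty is that a column meets $k$ rows, so the obvious bound for time $T$ is $e^{O(kT)}$. We get $k^{O(T)}$ by showing that columns under heavy price pressure die out quickly enough to pay for their tests.

\subsection{The Lower Bound}

\paragraph{Step 1 --- A Cascade:} One layer of the instance has classes of sets $G_0,\dots,G_R$ and a large class $U$, where $R\approx\log\Delta/\log\log\Delta$. Telling $G_j$ from $U$ requires noticing whether an element contains one set of $G_{j-1}$ among about $k$ sets. Each level thus multiplies the cost by about $k$. The decreasing degrees resemble the cluster trees of \cite{KMW16}.

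\paragraph{Step 2 --- A Chain of Cascades:} The deepest elements of one layer distinguish the class $G_0$ of the next layer. The same elements saturate that class in an optimal packing. We chain $\Theta(1/\eps)$ layers, as \cite{BRR23} chain blocks of a bipartite graph, and let the top layer decide an $\eps$ fraction of $\OPT$.

\paragraph{Step 3 --- The Game on Trees:} Following \cite{BRR23}, we pass to a label guessing game on a random tree. We analyze it differently, by bounding the advantage \emph{per expected probe}. This quantity obeys simple composition rules.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $z_+=\max(z,0)$, and $\log$ has base $2$. Zero rows get $y_v=0$ and are otherwise ignored. For a balanced matrix, put
\[
w_v=1/m_v,\qquad \alpha_{ve}=w_va_{ve},\qquad x^0_e=\frac1{\Delta\max\{m_v:a_{ve}>0\}} .
\]

\begin{observation}\label{obs}
Rows have at most $\Delta$ nonzeros and columns at most $k$. Every nonzero $\alpha_{ve}$ is at least $1$, and $\sum_v\alpha_{ve}\le k$. The vector $x^0$ is a feasible packing, and $\sum_vw_v\le k^2\Delta\,\OPT$.
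\end{observation}
\begin{proof}
Let $S_e$ be the sum of column $e$. If $a_{ve}>0$, then $w_v\le k/S_e$, so $\sum_v\alpha_{ve}\le k$. Also $\sum_e\alpha_{ve}\le\Delta$. These inequalities bound the numbers of nonzeros, and they give $\sum_ea_{ve}x^0_e\le\sum_e\alpha_{ve}/\Delta\le1$. Finally, charge each row to one of its columns. We have $w_v\le k/S_e\le k\Delta x^0_e$, and each column is charged at most $k$ times.
\end{proof}

\paragraph{Probabilistic tools:} The second tool below follows from the marking theorem and the Mecke formula \cite{LP}.

\begin{proposition}[Huber \cite{Hub}]\label{prop:huber}
Let $C>1$. There is a procedure that, given a coin of unknown bias $p$ with $Cp\le1/2$, outputs $1$ with probability exactly $Cp$ and uses at most $19C$ flips in expectation.
\end{proposition}

\begin{proposition}\label{prop:poisson}
Examine the points of a marked Poisson process on $[0,t]$, of bounded rate, in order of time. Run an independent experiment for each point, and stop at the first experiment that fires. Suppose that, without stopping, firings would occur at rate $c(u)$ and expected cost would accrue at rate $g(u)$. Then nothing fires before time $u$ with probability $\exp(-\int_0^uc)$, and the expected total cost is $\int_0^t\exp(-\int_0^uc)\,g(u)\,du$.
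\end{proposition}

\section{The Dynamics and its Properties}\label{sec:dyn}

Set $\mu=1/k$ and $\lambda=2\ln(6k)$, and let $\ell_v=\sum_ea_{ve}x_e$ be the load of row $v$. Each row has a price $p_v$, a barrier $q_v$, and a slack $s_v$. The system is
\begin{align}
x_e'&=x_e\Big(1-\sum_v\alpha_{ve}(p_v+q_v-\mu)\Big), & x_e(0)&=x^0_e,\label{eq:x}\\
p_v'&=\lambda p_v(\ell_v-1), & p_v(0)&=1/(k^2\Delta),\label{eq:p}\\
q_v'&=\lambda\big((\ell_v+s_v-3)q_v+\mu\big), & q_v(0)&=\mu,\label{eq:q}\\
s_v'&=s_v(1-kq_v), & s_v(0)&=2.\label{eq:s}
\end{align}
All coordinates stay positive. The coordinates of $x$ and $s$ grow at relative rate at most $2$, and the other equations are linear in $p$ and $q$. Hence the solution exists for all $t\ge0$.

\begin{lemma}\label{lem:bounded}
At all times, $\ell_v+s_v\le11$ and $p_v\le3e^{11\lambda}$.
\end{lemma}
\begin{proof}
Fix $v$ and let $L=\ell_v+s_v$. Observation~\ref{obs} gives
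\[
L(0)\le3,\qquad L'\le(2-q_v)L,\qquad \ell_v'\le(2-p_v)\ell_v .
\]
Since $q_v'\ge\lambda(\mu-3q_v)$, we always have $q_v\ge\mu/3$.

Suppose $L(t_1)>4$, and let $t_0$ be the last earlier time with $L=4$. On $[t_0,t_1]$ we have $q_v'\ge\lambda q_v$. So from time $t_0+1/2$ on, $q_v\ge(\mu/3)e^{\lambda/2}=2$ and $L$ does not increase. Thus $L(t_1)\le4e<11$.

Similarly, suppose $p_v(t_1)>3$, and let $t_0$ be the last earlier time with $p_v=3$. On $[t_0,t_1]$ we have $\ell_v'\le-\ell_v$, so $\int_{t_0}^{t_1}\ell_v\le11$. The bound on $p_v$ follows from $(\ln p_v)'\le\lambda\ell_v$.
\end{proof}

A bar denotes the average over $[0,T]$. Define
\begin{equation}\label{eq:y}
\tilde y_v=w_v\big(\bar p_v+(\bar q_v-\mu-\mu/T)_+\big).
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\eta=(12+\ln\Delta)/T<1$. Then $A\bar x\le(1+\eta)\mathbf 1$ and $A^\top\tilde y\ge(1-\eta)\mathbf 1$. Moreover, $\sum_e\bar x_e\ge(1-2\eta)\OPT$ and $\sum_v\tilde y_v\le(1+2\eta)\OPT$.
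\end{lemma}
\begin{proof}
\emph{Feasibility.} By \eqref{eq:p} and Lemma~\ref{lem:bounded},
\[
\bar\ell_v-1=\frac{\ln(p_v(T)/p_v(0))}{\lambda T}\le\frac{11\lambda+\ln(3k^2\Delta)}{\lambda T}\le\eta .
\]
For a column $e$, consider the row that attains the maximum in the definition of $x_e^0$. Its load is at most $11$, so $x_e(T)\le11\Delta x^0_e$. Averaging the equation for $\ln x_e$ gives $\sum_v\alpha_{ve}(\bar p_v+\bar q_v-\mu)\ge1-\ln(11\Delta)/T$. Since $\mu\sum_v\alpha_{ve}\le1$, we get
\[
\sum_va_{ve}\tilde y_v\ge1-\frac{\ln(11\Delta)+1}{T}\ge1-\eta .
\]

\emph{Value.} Let $\phi(a,z)=z-a-a\ln(z/a)\ge0$, and define
\[
\Psi=\sum_ex_e+\sum_vw_v\Big(\frac{p_v}{\lambda}+\mu\,\phi(2,s_v)+\frac{\phi(\mu,q_v)}{\lambda}\Big).
\]
The first sum has derivative $\sum_ex_e-\sum_vw_v\ell_v(p_v+q_v-\mu)$. The three terms in parentheses have derivatives
\[
p_v(\ell_v-1),\qquad (s_v-2)(\mu-q_v),\qquad (q_v-\mu)(\ell_v+s_v-3+\mu/q_v).
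\]
Adding these, all terms with $\ell_v$ or $s_v$ cancel:
\[
\Psi'=\sum_ex_e-\sum_vw_v\Big(p_v+\frac{(q_v-\mu)^2}{q_v}\Big).
\]
Observation~\ref{obs} gives $\Psi(0)\le2\,\OPT$. Integrating, we obtain
\begin{equation}\label{eq:gap}
\sum_vw_v\bar p_v+\Psi(T)/T\le\sum_e\bar x_e+\eta\,\OPT .
\end{equation}
By \eqref{eq:s}, $\bar q_v-\mu=(\mu/T)\ln(2/s_v(T))$. Also $\phi(2,z)\ge(\ln(2/z)-1)_+$. Hence the positive part in \eqref{eq:y} is at most $\mu\,\phi(2,s_v(T))/T$, and $\sum_v\tilde y_v$ is at most the left side of \eqref{eq:gap}. Finally, the feasibility bounds give $\sum_e\bar x_e\le(1+\eta)\OPT$ and $\sum_v\tilde y_v\ge(1-\eta)\OPT$. Both claims about the values follow.
\end{proof}

\section{Sampling the Dynamics Exactly}\label{sec:sample}

Call $x_e,s_v$ \emph{items}, written $X_i$, and call $p_v,q_v$ \emph{prices}, written $Y_j$. For suitable nonnegative matrices $B$ and $H$, the system reads
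\begin{align*}
X_i'&=X_i(b_i-c_i), & c_i&=\sum_jB_{ij}Y_j,\\
Y_j'&=\lambda\big((L_j-\tau_j)Y_j+\mu_j\big), & L_j&=\sum_iH_{ji}X_i .
\end{align*}
Here $b_i=1+\mu\sum_v\alpha_{ve}$ for $x_e$, and $b_i=1$ for $s_v$. The triple $(L_j,\tau_j,\mu_j)$ is $(\ell_v,1,0)$ for $p_v$, and $(\ell_v+s_v,3,\mu)$ for $q_v$. We will use the bounds
\[
b_i\le2,\quad L_j(0)\le3,\quad L_j(t)\le11,\quad Y_j(0)+\mu_j\le1,\quad \sum_jB_{ij}(Y_j(0)+\mu_j)\le3 .
\]

Put $\gamma_j=\lambda(22-\tau_j)\in[19\lambda,22\lambda]$. Let $\nu_j$ be the measure on $[0,\infty)$ with an atom of mass $Y_j(0)$ at $0$ and density $\lambda\mu_j$ elsewhere. Define
\[
P_i(t)=\exp\Big(-\int_0^tc_i\Big),\qquad Q_j(\sigma,t)=\exp\Big(-\lambda\int_\sigma^t(22-L_j)\Big).
\]
Solving the equations gives
\begin{equation}\label{eq:rep}
X_i(t)=X_i(0)e^{b_it}P_i(t),\qquad Y_j(t)=\int_{[0,t]}e^{\gamma_j(t-\sigma)}Q_j(\sigma,t)\,\nu_j(d\sigma).
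\end{equation}
We also have
\begin{equation}\label{eq:mass}
\int_{[0,t]}e^{\gamma_j(t-\sigma)}\nu_j(d\sigma)\le(Y_j(0)+\mu_j)e^{22\lambda t}.
\end{equation}

\subsection{Three Recursive Coins}

Every call below uses fresh randomness.

\begin{description}
\item[$\textsc{Item}(i,t)$.] Draw a Poisson process of triples $(j,\sigma,u)$ with $0\le\sigma\le u\le t$ and intensity $B_{ij}e^{\gamma_j(u-\sigma)}\nu_j(d\sigma)\,du$. In increasing order of $u$, call $\textsc{Price}(j,\sigma,u)$. Return $0$ as soon as a call returns $1$. If none does, return $1$.
\item[$\textsc{Price}(j,\sigma,t)$.] Draw a Poisson process of rate $22\lambda$ on $[\sigma,t]$. For its points $u$ in increasing order, call $\textsc{Load}(j,u)$. Return $0$ as soon as a call returns $0$. If none does, return $1$.
\item[$\textsc{Load}(j,t)$.] Apply Proposition~\ref{prop:huber} with $C=2e^{2t}$ to the following coin. Choose item $i$ with probability $H_{ji}X_i(0)e^{b_it}/(44e^{2t})$ and return $\textsc{Item}(i,t)$. With the remaining probability, return $0$.
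\end{description}

Apart from its subcalls, a call needs $\poly(k\Delta)$ probes to learn its coefficients. The \emph{cost} of a call is the total number of calls it generates, including itself.

\begin{lemma}\label{lem:coins}
The three procedures halt almost surely. They return $1$ with probabilities $P_i(t)$, $Q_j(\sigma,t)$, and $L_j(t)/22$, respectively. Each has expected cost at most $F(t)=12e^{\Gamma t}$, where $\Gamma=2400\lambda$.
\end{lemma}
\begin{proof}
We first analyze a truncated version. A \textsc{Load} call nested inside $d$ other \textsc{Load} calls is answered, at cost $1$, by an ideal coin of the claimed bias. We prove the claims for this version by induction on $d$. So assume that the \textsc{Load} calls made by \textsc{Price} are correct and have expected cost at most $F$ at their time argument. This holds for ideal coins.

\emph{Correctness.} In \textsc{Price}, zeros occur at rate $\lambda(22-L_j(u))$, so it returns $1$ with probability $Q_j(\sigma,t)$. In \textsc{Item}, ones then occur at rate $c_i(u)$ by \eqref{eq:rep}, so it returns $1$ with probability $P_i(t)$. The coin used by the next \textsc{Load} therefore has bias $L_j(t)/(44e^{2t})$. Multiplying by $C$ gives $L_j(t)/22\le1/2$, so Proposition~\ref{prop:huber} applies.

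\emph{Cost of \textsc{Price} and \textsc{Item}.} By Proposition~\ref{prop:poisson}, $\textsc{Price}(j,\sigma,t)$ has expected cost at most
\[
1+22\lambda\int_\sigma^tQ_j(\sigma,z)F(z)\,dz\le F(t).
\]
Integrate the left side, with $t=u$, against the intensity used by \textsc{Item}. By \eqref{eq:mass}, \eqref{eq:rep}, and Fubini's theorem, cost accrues in \textsc{Item} at rate at most
\[
g_i(u)=3e^{22\lambda u}+22\lambda\int_0^ue^{22\lambda(u-z)}c_i(z)F(z)\,dz .
\]
Hence $\textsc{Item}(i,t)$ has expected cost at most $1+\int_0^tP_i(u)g_i(u)\,du$. Now use $P_i(u)\le P_i(z)$, $\int P_ic_i\le1$, and $e^{22\lambda(u-z)}F(z)\le F(u)$. They bound this cost by $1+e^{22\lambda t}+22\lambda F(t)/\Gamma\le F(t)$.

\emph{Cost of \textsc{Load}.} The factory uses at most $38e^{2t}$ flips in expectation. By Wald's identity, the expected cost of $\textsc{Load}(j,t)$ is at most
\begin{equation}\label{eq:load}
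1+\sum_iH_{ji}X_i(0)e^{b_it}\Big(1+\int_0^tP_i(u)g_i(u)\,du\Big)
\le1+3e^{2t}+\int_0^te^{2(t-u)}\sum_iH_{ji}X_i(u)g_i(u)\,du .
\end{equation}
The pressures $c_i$ can be large, but their weighted sum is small on average. Indeed, let $\kappa_j=\sum_iH_{ji}X_ic_i\ge0$. Then
\[
\kappa_j=\sum_iH_{ji}b_iX_i-L_j'\le22-L_j',
\]
so $\kappa_j$ integrates to at most $33$ over any interval of length at most $1$. Since $X_i(u)\le e^{2(u-z)}X_i(z)$ for $z\le u$, we have
\begin{align*}
\sum_iH_{ji}X_i(u)g_i(u)
&\le33e^{22\lambda u}+22\lambda F(u)\int_0^ue^{-(\Gamma-24\lambda)(u-z)}\kappa_j(z)\,dz\\
&\le33e^{22\lambda u}+22\lambda F(u)\cdot\frac{33}{1-1/e}\\
&\le33e^{22\lambda u}+1166\lambda F(u).
\end{align*}
So \eqref{eq:load} is at most
\[
1+3e^{2t}+\tfrac{33}{20}e^{22\lambda t}+\frac{1166\lambda}{\Gamma-2}F(t)\le6e^{\Gamma t}+\tfrac12F(t)=F(t).
\]
This completes the induction.

\emph{Removing the truncation.} Couple the actual and truncated runs until the first ideal coin is used. Reaching an ideal coin takes at least $d$ calls, so it has probability at most $F(t)/d$. Letting $d\to\infty$ proves halting and correctness. The cost bound follows by monotone convergence.
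\end{proof}

\begin{lemma}\label{lem:estimate}
Let $\xi,\beta\in(0,1/2)$. Each of $\bar x_e/x^0_e$, $\bar p_v$, and $\bar q_v$ has a nonnegative estimate that is within $\xi$ with probability $1-\beta$. Computing it takes $e^{O(\lambda T)}\poly(k\Delta/\xi)\log(1/\beta)$ probes in the worst case.
\end{lemma}
\begin{proof}
Choose $t$ uniformly in $[0,T]$. For an item, output $e^{b_it}\,\textsc{Item}(i,t)$. For a price, let $W$ be the left side of \eqref{eq:mass}, draw $\sigma$ from the normalized measure there, and output $W\cdot\textsc{Price}(j,\sigma,t)$. By \eqref{eq:rep}, these samples are unbiased, and they lie in $[0,e^{22\lambda T}]$.

Average $S=\lceil10e^{44\lambda T}/\xi^2\rceil$ samples, but stop and output $0$ if the number of calls exceeds $10SF(T)$. By the inequalities of Chebyshev and Markov, the result is within $\xi$ with probability at least $0.8$. Take the median of $O(\log(1/\beta))$ repetitions.
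\end{proof}

\subsection{Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set
\[
\eta=\frac{\eps}{12},\qquad T=\frac{12+\ln\Delta}{\eta},\qquad \xi=\frac{\eta}{2k^2\Delta},\qquad \beta=\frac{\delta\eta}{4k^3\Delta^2}.
\]
Give each estimate of Lemma~\ref{lem:estimate} its own part of the random tape, so that all questions see the same values. Call an estimate \emph{bad} if its error exceeds $\xi$. Let $\hat x$ and $\hat y$ be $\bar x$ and $\tilde y$ computed from the estimates, and put
\[
x^\circ_e=\frac{\hat x_e}{1+2\eta},\qquad y^\circ_v=\min\Big\{w_v,\frac{\hat y_v}{1-2\eta}\Big\}.
\]
Answer $x_e=x^\circ_e$, unless $x^\circ$ violates a row of $e$, in which case answer $0$. Answer $y_v=y^\circ_v$, unless $y^\circ$ fails to cover a column of $v$, in which case answer $w_v$. Both solutions are always feasible. An answer uses at most $2k\Delta$ estimates, which gives the stated probe bound.

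By Lemma~\ref{lem:avg} and Observation~\ref{obs}, $x^\circ$ and $y^\circ$ satisfy every constraint whose estimates are all good. So an answer that uses no bad estimate satisfies
\[
x_e\ge\frac{\bar x_e-\xi x^0_e}{1+2\eta},\qquad y_v\le\frac{\tilde y_v+2\xi w_v}{1-2\eta}.
\]
The right sides sum to at least $(1-5\eta)\OPT$ and at most $(1+6\eta)\OPT$, respectively. An answer that uses a bad estimate misses its bound by at most $\bar x_e$ or $w_v$. The expected total of these misses is at most
\[
k\Delta\beta\sum_e\bar x_e+2k\Delta\beta\sum_vw_v\le4k^3\Delta^2\beta\,\OPT=\delta\eta\,\OPT .
\]
By Markov's inequality, the total is at most $\eta\,\OPT$ with probability at least $1-\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In each part it suffices to obtain error $O(\eps)$.

(a) All answers lie in $[0,1]$, and $|E|/\Delta\le\OPT\le|V|$. For the multiplicative estimate, average $x$ over $O(\Delta/\eps^2)$ random columns. For the additive one, average $y$ over $O(1/\eps^2)$ random rows.

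(b) Take $\delta=\eps/(k^2\Delta)$. Since $y_v\le w_v$, we get $\E\sum_vy_v\le(1+2\eps)\OPT$. Pick each set independently with probability $\min\{1,y_v\ln\Delta\}$, and let every uncovered element add its first set. An element is uncovered with probability at most $1/\Delta$, so the second step costs at most $|E|/\Delta\le\OPT$ in expectation.

(c) Let $z_e=1/\max_va_{ve}$. Every feasible packing has $x\le z$. Also $z/\Delta$ is feasible, so $\sum_ez_e\le\Delta\,\OPT$. Put $Z=k\Delta^2/\eps$. Delete column $e$ if some column $f$ that shares a row with it has $z_f>Zz_e$. The deleted columns have total $z$-value at most $(k\Delta/Z)\sum_fz_f\le\eps\,\OPT$. In the remaining columns, erase every entry with $a_{ve}z_e<\eps/\Delta$.

In the resulting matrix $A'$, nonzero entries of a row differ by a factor at most $Z\Delta/\eps$. Nonzero entries of a column differ by a factor at most $\Delta/\eps$. So $A'$ is balanced with both parameters $\poly(k\Delta/\eps)$, and a probe to it costs $\poly(k\Delta)$ probes to $A$.

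A packing for $A'$ has loads at most $1+\eps$ in $A$, so it can be scaled down. It follows that the optimum of $A'$ lies in $(1\pm\eps)\OPT$. A cover for $A'$ extends to $A$ by adding $z_e$ to a row of largest entry in each deleted column $e$. Now apply Theorem~\ref{thm:upper} to $A'$.
\end{proof}

\section{The Hard Instances and their Properties}\label{sec:input}

We now turn to Theorem~\ref{thm:lower}. Rows are called sets and columns are called elements. Since $\log\Delta\ge1/\eps$, we may assume that $\Delta$ is large. Put
\[
r=\min\{\lfloor k\rfloor-1,\lfloor\Delta^{1/10}\rfloor\},\quad K=\lceil\log^3\Delta\rceil,\quad R=\Big\lfloor\frac{\log\Delta}{10\log K}\Big\rfloor,\quad J=\Big\lfloor\frac1{10\eps}\Big\rfloor-1,\quad D=r^6K^R .
\]
Let $\theta_{-1}=1$ and $\theta_i=K^{-i}$ for $0\le i\le R$. Let $\theta_{R+1}=\theta_R/r^2$ and $\theta_{R+2}=0$. Write $\pi_i=\theta_i-\theta_{i+1}$ and $g=D\theta_{R+1}=r^4$.

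\paragraph{The sets:} There are layers $1,\dots,J$, each divided into classes $G_0,\dots,G_R,U$. Let $|U|=N$ and $h=N/r$. For $j=R,\dots,0$, define
\[
N_j=N+\sum_{i\ge j+2}|G_i|,\qquad |G_j|=\frac{\pi_jN_j}{(r-1)\theta_{j-1}} .
\]
For $j\ge1$ we have $\pi_j/\theta_{j-1}\le1/K$. By downward induction, $N_j\le2N$ and $|G_j|\le4h/K$ for these $j$. Since $\pi_0=1-1/K$ and $\eps\ge1/\log\Delta$, it follows that
\begin{equation}\label{eq:sizes}
\sum_{j\ge1}|G_j|\le\eps h,\qquad (1-\eps)h\le|G_0|\le(1+\eps)h .
\end{equation}
Let $M\le2N$ be the size of a layer. There is also a top layer $J+1$, with $M$ sets.

\paragraph{The elements:} An element of layer $t\le J$ has $r$ \emph{slots}, filled by sets of layer $t$, and one \emph{link}, filled by a set of layer $t+1$. It has a type in $\{0,\dots,R+1\}$. In an element of type $j\le R$, one slot is the \emph{owner} slot and the others are \emph{ordinary}. Elements of type $R+1$ are called \emph{survivors}, and all their slots are ordinary. Each layer has
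\[
n_j=D\theta_{j-1}|G_j|\ \text{ elements of type }j\le R,\qquad n_{R+1}=gh\ \text{ survivors}.
\]
In addition, each set of $G_0$ in layer $1$ has a \emph{singleton} element that belongs to no other set.

\paragraph{Main ports:} Each set in layers $1,\dots,J$ has $D$ main ports, labeled independently as follows.
\begin{itemize}
\item In $U$, a port is ordinary of type $i$ with probability $\pi_i$, for $0\le i\le R+1$.
\item In $G_j$, a port is ordinary of type $i$ with probability $\pi_i$, for $0\le i\le j-2$. With the remaining probability $\theta_{j-1}$, it is an owner port of type $j$.
\end{itemize}
For $i\le R$, the expected numbers of owner and ordinary ports of type $i$ are $n_i$ and $D\pi_iN_i=(r-1)n_i$. For survivors, the expected number of ports is $gN=rn_{R+1}$. These agree with the numbers of slots. In particular, $\sum_in_i=DM/r$.

\paragraph{Link ports:} Each set in layers $2,\dots,J+1$ has $D$ link ports, also labeled independently. A link port has type $i<R$ with probability $n_i/(DM)$. It is \emph{high} with probability $(n_R+n_{R+1})/(DM)$, and otherwise it is \emph{blank}. A high port has type $R$ or $R+1$.

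Only sets of a designated class $S$ have link ports of type $R+1$. Each of their link ports has this type with probability $n_{R+1}/(D|S|)$. In layers $2,\dots,J$, the designated class is $G_0$. The two distributions differ only in the top layer:
\begin{itemize}
\item in $\yes$, the designated class is the whole top layer;
\item in $\no$, it is a subset of size $h/4$.
\end{itemize}
These probabilities are consistent. Indeed, $n_R=g(r+1)N$, and so $n_{R+1}/|S|\le4g\le n_R/M$. The expected number of link ports of each type $i$ is $n_i$.

\paragraph{The matrix:} All these probabilities are rational. Choose $N$ so that, in every class, each pattern of port labels can occur with exactly its probability. Likewise, let each position of the owner slot occur equally often in each type $j\le R$. Match ports uniformly at random to the slots and links of the same kind, and merge repeated incidences. Name the sets and the elements by random permutations.

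Sets have at most $2D+1\le\Delta$ elements, and elements lie in at most $r+1\le k$ sets. We will let $N\to\infty$ with all other parameters fixed.

\begin{lemma}\label{lem:gap}
Every $\yes$ instance has $\OPT\ge(J+1)(1-2\eps)h$. Every $\no$ instance has $\OPT\le J(1+2\eps)h+h/4$. Consequently, a $(1\pm\eps)$-estimate of $\OPT$ tells the two apart.
\end{lemma}
\begin{proof}
In $\no$, take all classes $G_j$ in all layers, together with the designated class of the top layer. Owners cover the elements of type at most $R$, links cover the survivors, and $G_0$ covers the singletons. The size bound follows from \eqref{eq:sizes}.

In $\yes$, give weight $1$ to singletons and weight $1/g$ to survivors. The total weight is $|G_0|+Jh$. Making this packing feasible costs at most the sum of the overloads. Survivors meet only $U$ and the designated classes, and their numbers in these sets are binomially distributed.

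In $U$, the load has mean $1$ and variance at most $1/g$. So the overloads in one layer sum to at most $N/\sqrt g=h/r$. In a designated class $S$, the load has mean $h/|S|$ and variance at most $h/(g|S|)$. So its overloads sum to at most
\[
(h-|S|)_++\sqrt{h|S|/g}\le\eps h+h/r .
\]
As $2/r\le\eps$, the bound for $\yes$ follows.

Finally, $1-\eps$ times the $\yes$ bound exceeds $1+\eps$ times the $\no$ bound by at least $(3/4-7\eps(J+1))h>0$.
\end{proof}

\section{Indistinguishability in the Label Guessing Game}\label{sec:game}

\subsection{From Matrices to Trees}

The game is played on random rooted trees whose nodes are sets, elements, and blank leaves. A player may probe a root, or a child of a node already probed. It may also open a new independent tree, whose root is distributed as a uniformly random set or a uniformly random element.

A probe reveals the kind of the node, its layer, the position that leads to its parent, and whether it has a singleton. Classes and types are hidden. Children are generated as in Section~\ref{sec:input}, which has the following consequences.
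\begin{itemize}
\item Given the class of a set, its other ports are independent with their original law. This holds whatever the label of the port through which the set was entered.
\item An owner slot of type $i$ leads to $G_i$. An ordinary slot of type $i$ leads to $U$ or to some $G_j$ with $j\ge i+2$, with probability proportional to the size of the class.
\item The position through which a node is entered is uniform among its slots, its main ports, or its link ports, as appropriate. If an element of type $i\le R$ is not entered through its owner slot, that slot is uniform among the remaining ones.
\end{itemize}

\begin{lemma}\label{lem:reduce}
An algorithm that makes $q$ probes to the matrix can be simulated with $O(Dq)$ probes in the game. The error in total variation is $o(1)$ as $N\to\infty$.
\end{lemma}
\begin{proof}
To answer a probe to a row or column, probe its node and all its children. Give new nodes fresh random names. If the algorithm uses a name it has not seen, open a new tree.

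In the matrix, expose the random matchings only as needed. A bounded number of steps is taken, and each draws uniformly from $\Omega(N)$ choices. So, with probability $1-o(1)$, no node is reached twice. For the same reason, sampling without replacement differs from independent sampling by $o(1)$.
\end{proof}

\subsection{Advantage per Probe}

Let $\cA$ and $\cB$ be distributions of trees. Define $d(\cA,\cB)$ to be the least $\rho$ such that every randomized player with boundedly many probes to one tree satisfies
\[
\TV(\cA,\cB)\le\rho\cdot\E_{\cA}[\text{number of probes}].
\]
Here $\TV$ is the total variation distance between the player's transcripts, including its coins. Note that $d\le1$, and that $d$ is not symmetric.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] For probability weights $\omega_i$,
\[
d\Big(\sum_i\omega_i\cA_i,\sum_i\omega_i\cB_i\Big)\le\max_id(\cA_i,\cB_i),\qquad
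d\Big(\cA,\sum_i\omega_i\cB_i\Big)\le\sum_i\omega_i\,d(\cA,\cB_i).
\]
\item[(b)] Suppose the roots of $\cA$ and $\cB$ show the same data, and their subtrees are independent with laws $\cA_i$ and $\cB_i$. Let $q_i$ count the probes in subtree $i$. Then
\[
\TV(\cA,\cB)\le\sum_id(\cA_i,\cB_i)\,\E_{\cA}[q_i].
\]
In particular, $d(\cA,\cB)\le\max_id(\cA_i,\cB_i)$.
\item[(c)] If $d(\cO,\cA)\le\rho$ and $d(\cO,\cB)\le\rho$, then $d(\cA,\cB)\le6\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the convexity of $\TV$.

For (b), the likelihood ratio of a transcript factors as $\prod_i\Lambda_i$, where $\Lambda_i$ is the ratio for the answers in subtree $i$. Hence
\[
\TV(\cA,\cB)=\E_\cA\Big(1-\prod_i\Lambda_i\Big)_+\le\sum_i\E_\cA(1-\Lambda_i)_+ .
\]
The $i$-th term is the distance between $\cA_i$ and $\cB_i$ for a player that samples all other subtrees from $\cA$ by itself.

For (c), we may assume $\rho>0$. Let $q$ be the number of probes. Stop the player after $m=\lfloor1/(2\rho)\rfloor$ probes, and put $q'=\min(q,m)$. Then
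\[
\E_\cO q'\le\E_\cA q'+m\rho\,\E_\cO q',
\]
so $\E_\cO q'\le2\,\E_\cA q$. For the stopped player, the distance between $\cA$ and $\cB$ is thus at most $2\rho\,\E_\cO q'\le4\rho\,\E_\cA q$. Removing the stop adds at most $\Pr_\cA[q>m]\le2\rho\,\E_\cA q$.
\end{proof}

\subsection{Each Level Costs a Factor $\Omega(r)$}

In this subsection all trees come from $\yes$. The \emph{level} of class $G_j$ in layer $t$ is $(t-1)(R+1)+j$. The largest level is $n^*=J(R+1)-1$.

Compare the tree below a set of $U$ with the tree below a set of $G_j$ in the same layer. Both sets are entered through a main port, or both through a link port. Let $\rho_n$ be the maximum of $d(U,G_j)$ over all such pairs in which $G_j$ has level at least $n$. Then
\[
1\ge\rho_0\ge\rho_1\ge\dots\ge\rho_{n^*+1}=0 .
\]

\begin{lemma}\label{lem:levels}
For $1\le n\le n^*$, we have $\rho_n\le(36/r)\rho_{n-1}$.
\end{lemma}
\begin{proof}
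Fix a class $G_j$ of level $n\ge1$ in layer $t$. Its sets show the same data as those of $U$. By Lemma~\ref{lem:rules}(a,b), we may condition on the entry position and compare the two classes one port at a time.

\emph{Main ports.} The two classes have the same probabilities for types $i\le j-2$, and these lead to identical subtrees. It remains to compare an element of type $i\ge j-1$, entered through an ordinary slot, with an element of type $j$, entered through its owner slot. Let $\cA$ be either of these two laws, conditioned on the entry slot. Let $\cO$ be an element whose other $r-1$ slots all lead to $U$. Its link leads to $U$ in layer $t+1$, or to the single class of the top layer if $t=J$.

The subtrees of $\cA$ differ from those of $\cO$ in three ways.
\begin{itemize}
\item An ordinary slot leads outside $U$ with probability at most $1/r$, by \eqref{eq:sizes}. It then leads to a class of level at least $n$. By Lemma~\ref{lem:rules}(a), this subtree has distance at most $\rho_{n-1}/r$.
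\item The link leads to a mixture of classes of layer $t+1$. This subtree has distance at most $\rho_{n+1}$.
\item There may be one owner slot, in a uniformly random position among the $r-1$. This subtree has distance at most $\rho_{n-1}$.
\end{itemize}
Apply Lemma~\ref{lem:rules}(b) for each position of the owner, and average over positions. The expectations there are taken under $\cO$, so they do not depend on the position. The owner therefore contributes at most $\rho_{n-1}/(r-1)$ per probe. We get
\[
d(\cO,\cA)\le3\rho_{n-1}/r+\rho_{n+1}.
\]
By Lemma~\ref{lem:rules}(c), the two laws being compared have distance at most $18\rho_{n-1}/r+6\rho_{n+1}$.

\emph{Link ports.} These differ only if $j=0$, and then $t\ge2$. The difference is that a survivor may replace an element of type $R$ in layer $t-1$. All $r$ slots of a survivor lead to $U$. In an element of type $R$, one uniformly random slot leads instead to $G_R$, which has level $n-1$. The same averaging, followed by Lemma~\ref{lem:rules}(c), bounds the distance in either direction by $6\rho_{n-1}/r$.

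Since the sequence $\rho_n$ is nonincreasing, the bounds for higher levels are no larger. So
\[
\rho_n\le18\rho_{n-1}/r+6\rho_{n+1}\qquad(1\le n\le n^*).
\]
Now use downward induction from $\rho_{n^*+1}=0$. If $\rho_{n+1}\le(36/r)\rho_n$, then $6\rho_{n+1}\le\rho_n/2$, because $r\ge432$. The claim for $n$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a player that makes at most $Q$ probes in the game. In both distributions, the ports of a top set are blank, of a type below $R$, or high, with the same independent probabilities. The distributions differ only in the rule that decides which high ports lead to survivors. This rule may depend on the type of the parent.

In hybrid $i$, the first $i$ top sets that are probed use the $\no$ rule, and all later ones use the $\yes$ rule. Hybrid $0$ is $\yes$ and hybrid $Q$ is $\no$. Hybrids $i-1$ and $i$ agree until the $i$-th top set is probed. Condition on the history up to that point, including its hidden labels, and on the port labels that the two rules give this set.

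All that remains is generated as in $\yes$. The two hybrids now differ only in that some children of this set are survivors in one and have type $R$ in the other. As in the proof of Lemma~\ref{lem:levels}, these two laws have distance at most $6\rho_{n^*}$ in either direction. By Lemma~\ref{lem:rules}(b), consecutive hybrids are within $6Q\rho_{n^*}$. Summing, and using $r\ge36^2$, we get
\[
\TV(\yes,\no)\le6Q^2\rho_{n^*}\le6Q^2r^{-n^*/2}.
\]

By Lemmas~\ref{lem:gap} and~\ref{lem:reduce}, an estimator with $q$ probes yields a player with $Q=O(Dq)$ and advantage $0.2-o(1)$. Hence $q=\Omega(r^{n^*/4}/\Delta)$. We have $r^{R+1}\ge\Delta^{1/20}$, and $J$ exceeds any given constant if $\eps_0$ is small enough. So any fixed power of $\Delta$ is absorbed, and $q\ge r^{\Omega(JR)}$. This is the claimed bound, since
\[
\log r=\Omega(\log k),\qquad J=\Omega(1/\eps),\qquad R=\Omega(\log\Delta/\log\log\Delta).
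\]

Finally, consider an LCA for either program, and truncate its answers to $[0,1]$. In our instances, the numbers of rows and columns are at most $\poly(\Delta)\,\OPT$. So averaging $\poly(\Delta)$ random answers gives a $(1\pm2\eps)$-estimate with probability at least $0.6$. The argument above, run with $2\eps$ in place of $\eps$, gives the bound for LCAs.
\end{proof}

\end{document}
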